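# Covariance estimation via Cholesky decomposition without an ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimators based on a sparse Cholesky factor handle ill-conditioned covariance matrices, but they must be given a good ordering of the variables. We show that consistent estimation does not need the ordering. Our procedure, ChoHull, maximizes a penalized likelihood over the convex cone generated by the sparse Cholesky models of all $p!$ orderings. It satisfies a Kullback oracle inequality with leading constant one, for every non-singular target. In particular, every directed Gaussian graphical model with at most $k$ parents per node is estimated with vanishing risk per variable once $n\gg k\log(ep/k)$, in polynomial time for fixed $k$. No faithfulness, equal-variance or eigenvalue condition is required, and this sample size is necessary even when the ordering is known. The rate of ChoHull is minimax over the cone. We also construct precision matrices with boundedly many non-zero entries per row and polynomial condition number that ChoHull learns from $O(\log p)$ observations, although any approximate Cholesky factor, in any ordering, needs order $p^2$ non-zero entries.

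## 1. Introduction

A covariance matrix $\Sigma$ of size $p$ cannot be estimated from $n\ll p$ observations unless it has some structure. When the estimate is to be used in a likelihood, it is natural to put the structure on the precision matrix $\Omega=\Sigma^{-1}$ and to measure the error by the Kullback divergence.

If the variables are ordered, one can write $\Omega=T^\top S^{-1}T$, with $T$ unit lower triangular and $S$ diagonal, and look for a sparse $T$ [2, 9]. The likelihood then splits into $p$ regressions. Verzelen [24] used this to obtain oracle inequalities for his procedure ChoSelect. When each row of $T$ has at most $k$ off-diagonal entries, its risk is of order $kp\log(ep/k)/n$, and the constant does not involve the eigenvalues of $\Sigma$. He also pointed out two difficulties. A good ordering is often unknown. Moreover, it was unclear how sparse Cholesky factors compare with sparse precision matrices as approximation classes.

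Existing methods that do not use an ordering fall into three groups.

The first group searches for an ordering. Van de Geer and Bühlmann [23] analyze the $\ell_0$-penalized likelihood over all directed acyclic graphs (DAGs), under eigenvalue conditions. No polynomial algorithm is known for this search, and its discrete analogue is NP-hard already with two parents per node [4]. Practical substitutes include embedding the variables in a line [26] and averaging over random orderings [11].

The second group recovers the graph in polynomial time under assumptions that make it identifiable. The PC algorithm requires strong faithfulness [10], which is restrictive [22]. Other methods require equal noise variances [7, 8], in which case the condition number can be avoided [5], or a tree structure [27].

The third group ignores the directed structure. The risk bounds for the graphical Lasso [19] depend on the extreme eigenvalues of $\Sigma$. Misra et al. [16] avoid this dependence, but aim at graph recovery and need a lower bound on the non-zero partial correlations. The closest work to ours concerns precision matrices with non-positive off-diagonal entries [20]. For this convex cone, Soloff, Guntuboyina and Jordan [21] prove that maximum likelihood has loss of order $p\sqrt{\log(p)/n}$, with a constant that depends on the largest correlation.

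To our knowledge, no polynomial-time procedure was known to be uniformly consistent over Gaussian DAGs with two parents per node when $n\ll p$. Here consistency means that the Kullback risk divided by $p$ tends to zero.

We give such a procedure for any bounded number of parents. It rests on two observations. First, the sparse Cholesky models of all orderings generate a tractable convex cone, the matrices of bounded factor width. Second, the risk on this cone is controlled by the *relative* errors of small blocks of the sample covariance matrix, and the laws of these errors do not depend on $\Sigma$. We prove that the resulting rate is minimax over the cone. The same argument removes the condition $n\gtrsim k^2\log(ep/k)$ from the minimax lower bound of [24], as was conjectured there.

We then answer the approximation question for bounded degrees. There are sparse precision matrices in our cone that no Cholesky factor with $o(p^2)$ entries approximates, whatever the ordering.

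One gap remains. Over DAGs, our risk bound per variable is the square root of the one available with a known ordering. The sample size needed for consistency is optimal, but we do not obtain the fast rate.

Section 2 contains the preliminaries and Section 3 describes the procedure. The oracle inequality is stated in Section 4 and applied to DAGs in Section 5. Section 6 treats the approximation question. Section 7 is a discussion, and all proofs are in Section 8.

## 2. Preliminaries

### 2.1. Link between Cholesky factors and factor width

Let $X\sim\mathcal N(0,\Sigma)$ in $\mathbb R^p$, with $p\ge2$ and $\Sigma$ non-singular. The Kullback loss of a positive definite matrix $\Omega'$ is
$$\mathcal K(\Omega;\Omega')=\tfrac12\left[\operatorname{tr}(\Sigma\Omega')-\log\det(\Sigma\Omega')-p\right].$$

A DAG is described by its parent sets $m=(m_1,\dots,m_p)$. It need not be compatible with the natural ordering. A Cholesky model on $m$ is a matrix
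$$\Omega'=T^\top S^{-1}T=\sum_{i=1}^p t_it_i^\top/s_i,$$
where $s_i>0$, $t_i[i]=1$, and $t_i$ is supported on $\{i\}\cup m_i$. Since $\det T=1$ and $u/s+\log s-1\ge\log u$, we have
$$2\mathcal K(\Omega;\Omega')\ge\sum_{i=1}^p\log(t_i^\top\Sigma t_i)-\log\det\Sigma. \tag{1}$$
The best model on $m$ is denoted by $\Omega_m$. In this model, $t_i^\top X$ is the residual of the regression of $X_i$ on $X_{m_i}$, and $s_i=t_i^\top\Sigma t_i$.

**Definition 2.1.** The set $\mathcal F_k$ consists of the positive definite matrices that are finite sums $\sum_ja_ja_j^\top$ in which each $a_j$ has at most $k$ non-zero coordinates. Such matrices are said to have *factor width* at most $k$ [3].

Every Cholesky model with at most $k$ parents per node belongs to $\mathcal F_{k+1}$. Conversely, if $a$ has at most $k+1$ non-zero coordinates and $a[i]\neq0$, then $aa^\top+\varepsilon\sum_{j\ne i}e_je_j^\top$ is such a model. Up to closure, $\mathcal F_{k+1}$ is therefore the convex hull of these models over all orderings. It also contains the precision matrices of linear structural equation models with feedback, provided the errors are independent and each equation has at most $k$ regressors.

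### 2.2. Notations

We observe $n$ independent copies $X^{(1)},\dots,X^{(n)}$ of $X$ and set $\widehat\Sigma=n^{-1}\sum_l X^{(l)}X^{(l)\top}$. The number of non-zero coordinates of $a$ is $|a|_0$. For $I\subset\{1,\dots,p\}$, $\widehat\Sigma_I$ is the corresponding principal submatrix. If $M$ is indexed by $I$, then $[M]$ is its extension by zeros to size $p$.

The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\preceq$ denote the Euclidean or operator norm, the Frobenius norm and the semidefinite order. The letter $L$ denotes positive universal constants. For $1\le k\le p$, put
$$\psi(k)=\sqrt{k\log(ep/k)/n}.$$

## 3. Description of the procedure

Fix a maximal width $d\le p$. For $k\le d$, define
$$\delta_k=\frac{\sqrt k+\sqrt{2k\log(e^2p/k)}}{\sqrt n},\qquad \operatorname{pen}(k)=(1-\delta_k)^{-2}-1 .$$

*Assumption* $(\mathbb H_d)$: $n\ge144\,d\log(ep/d)$.

Since $\delta_k\le3\psi(k)$, this assumption gives $\delta_k\le1/4$. The penalty is then increasing and satisfies $\operatorname{pen}(k)\le10\psi(k)$.

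To a non-zero vector $a$ with $|a|_0\le d$ we attach the cost
$$c(a)=\left[1+\operatorname{pen}(|a|_0)\right]a^\top\widehat\Sigma a .$$
We want to minimize the penalized likelihood criterion
$$\sum_jc(a_j)-\log\det\Big(\sum_ja_ja_j^\top\Big)$$
over finite families of such vectors. After optimizing over a common scale factor, this amounts to maximizing $\log\det$ over the convex set
$$\mathcal C=\Big\{\sum_ja_ja_j^\top:\ |a_j|_0\le d,\ \sum_jc(a_j)\le p\Big\}.$$

This is a D-optimal design problem. We solve it by the classical rank-one update method, with the analysis of Khachiyan [12]. Let $N$ be the number of sets $I$ with $1\le|I|\le d$. Put $\Gamma_I=[1+\operatorname{pen}(|I|)]\widehat\Sigma_I$, which is almost surely invertible.

> **Algorithm 3.1 (ChoHull).** Computation of $\widetilde\Omega$.
>
> 1. Start from $M=\frac{p}{dN}\sum_I[\Gamma_I^{-1}]$.
> 2. Compute $g=\max\{a^\top M^{-1}a:\ |a|_0\le d,\ c(a)\le1\}$ and a maximizer $a$.
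> 3. If $g\le1+n^{-1/2}$, return $\widetilde\Omega=M$.
> 4. Otherwise put $\tau=(g-1)/(pg-1)$, replace $M$ by $(1-\tau)M+\tau p\,aa^\top$, and go to step 2.

Because the penalty is increasing, $g$ is the maximum over $I$ of the top eigenvalue of $\Gamma_I^{-1}(M^{-1})_I$. Step 2 thus consists of one inversion and $N\le(ep/d)^d$ eigenvalue problems of size at most $d$.

**Proposition 3.2.** *Algorithm 3.1 returns a positive definite element of $\mathcal C$ after at most $8np\log(dN)$ updates.*

For fixed $d$, the number of operations in exact arithmetic is therefore bounded by a polynomial in $n$ and $p$ that does not depend on $\Sigma$.

## 4. Risk analysis

### 4.1. Main result

**Theorem 4.1.** *Assume $(\mathbb H_d)$. For every non-singular $\Sigma$,*
$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\inf\Big\{\mathcal K\Big(\Omega;\sum_ja_ja_j^\top\Big)+\frac12\sum_j\operatorname{pen}(|a_j|_0)\,a_j^\top\Sigma a_j\Big\}+\frac{14p}{\sqrt n}, \tag{2}$$
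*where the infimum runs over finite families that span $\mathbb R^p$ and satisfy $|a_j|_0\le d$. In particular,*
$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\min_{1\le k\le d}\Big\{\inf_{\Omega'\in\mathcal F_k}\mathcal K(\Omega;\Omega')+19\,p\,\psi(k)\Big\}. \tag{3}$$

**Remark 4.1.** The leading constant is one, and the remainder in (3) does not depend on $\Omega$. The estimator adapts to the width $k$.

**Remark 4.2.** Positive definite matrices with non-positive off-diagonal entries belong to $\mathcal F_2$ [3]. For the Kullback loss, (3) thus gives the rate of [21] without its dependence on the largest correlation.

### 4.2. Non-Gaussian observations

The proof only needs lower bounds on empirical variances, and these hold under weak moment conditions. For non-Gaussian data, $\mathcal K$ is to be read as Stein's loss.

**Proposition 4.2.** *Let $X$ be centered with non-singular covariance $\Sigma$. Assume that $\mathbb E(v^\top X)^4\le h^2(v^\top\Sigma v)^2$ for all $v$ and some $h>1$. Fix $x>0$, put*
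$$\eta_k=7h\sqrt{[7k\log(ep/k)+2x]/n},$$
*and assume $\eta_d\le1/2$. Run Algorithm 3.1 with $\operatorname{pen}(k)=2\eta_k$. There is an event $\mathcal E$ of probability at least $1-e^{-x}$ on which $\widetilde\Omega$ is well defined, and*
$$\mathbb E\big[\mathcal K(\Omega;\widetilde\Omega)\mathbf 1_{\mathcal E}\big]\le\min_{1\le k\le d}\Big\{\inf_{\Omega'\in\mathcal F_k}\mathcal K(\Omega;\Omega')+2p\,\eta_k\Big\}.$$

## 5. Directed graphs with an unknown ordering

### 5.1. Oracle inequalities

Let $\mathcal M_k$ be the collection of all DAGs with at most $k$ parents per node. Apply (2) to $\Omega_m$ with $a_i=t_i/\sqrt{s_i}$. Then $a_i^\top\Sigma a_i=1$, which gives the following result.

**Corollary 5.1.** *Assume $(\mathbb H_d)$. For every non-singular $\Sigma$,*
$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\min_{m\in\mathcal M_{d-1}}\Big\{\mathcal K(\Omega;\Omega_m)+19\sum_{i=1}^p\psi(|m_i|+1)\Big\}.$$
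*If $X$ is a directed graphical model for some DAG in $\mathcal M_k$, with $1\le k<d$, then*
$$\frac1p\,\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le27\sqrt{\frac{k\log(ep/k)}{n}} .$$

**Remark 5.1.** The minimum covers all orderings at once. The coefficients, the noise variances and the numbers of children are unrestricted.

**Remark 5.2.** The estimator need not have a sparse Cholesky factor, and it does not select a graph. This is how it avoids the search over orderings.

### 5.2. Minimax lower bounds

Let $\mathcal U_k$ be the set of precision matrices whose Cholesky factor *in the natural ordering* has at most $k$ non-zero off-diagonal entries per row.

**Theorem 5.2.** *Let $1\le k\le p/4096$ and put $x=k\log(p/k)/n$. Then*
$$\inf_{\widehat\Omega}\sup_{\Omega\in\mathcal U_k}\mathbb E\,\mathcal K(\Omega;\widehat\Omega)\ge Lp\,(x\wedge1)\qquad\text{for every } n, \tag{4}$$
$$\inf_{\widehat\Omega}\sup_{\Omega\in\mathcal F_{k+1}}\mathbb E\,\mathcal K(\Omega;\widehat\Omega)\ge Lp\,(\sqrt x\wedge1)\qquad\text{for } n\le p. \tag{5}$$
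*Both bounds remain true if the eigenvalues of $\Omega$ are restricted to $[1/3,3]$.*

**Remark 5.3.** By (4) and Corollary 5.1, uniform consistency over DAGs is possible exactly when $x\to0$, whether or not the ordering is known. Bound (4) was proved in [24] under the additional condition $n\ge Lk^2\log(ep/k)$.

**Remark 5.4.** By (3) and (5), when $n\le p$, ChoHull attains the minimax rate over $\mathcal F_{k+1}$ simultaneously for all $k<d$ in the range of the theorem. A lower bound of this order for $k=1$ appears in [21].

## 6. Approximation capacity of sparse Cholesky factors

A Cholesky factor with $k$ off-diagonal entries per row gives a precision matrix with at most $(k+1)^2p$ non-zero entries. In the other direction, *exact* elimination in a sparse matrix can create order $p^2$ entries in every ordering [14].

This does not settle the approximation question. Kyng and Sachdeva [13] showed that every sparse graph Laplacian has an *approximate* Cholesky factor with $O(p\log^3p)$ entries, even when exact elimination is dense. The next result shows that this fails for general sparse matrices.

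**Theorem 6.1.** *There is a universal $\beta>0$ with the following property. Let $p$ be a multiple of $128$ and let $0<\sigma\le1$. There exists $\Omega\in\mathcal F_{2050}$, with at most $L$ non-zero entries per row and condition number at most $L\sigma^{-2}$, such that*
$$\mathcal K(\Omega;T^\top S^{-1}T)\ge\frac p2\log\left(\frac{\sigma^{-1/3}}{1024\,K}\right) \tag{6}$$
*whenever $1\le K\le\beta p$, $S$ is positive diagonal, and $T$ is unit triangular in some ordering with at most $Kp$ non-zero entries.*

**Remark 6.1.** Take $\sigma=p^{-6}$. Every procedure that returns a Cholesky factor with at most $\beta p^2$ entries has loss at least $(p\log p)/2$, for any sample size and any choice of ordering. On the same target, ChoHull with $d=2050$ has risk at most $Lp\sqrt{\log(p)/n}$ as soon as $n\ge L\log p$.

**Remark 6.2.** If $\Omega'\preceq\Omega\preceq\chi\Omega'$, then $2\mathcal K(\Omega;\Omega')\le p\log\chi$. Every Cholesky preconditioner with at most $Kp\le\beta p^2$ entries therefore leaves a condition number $\chi\ge\sigma^{-1/3}/(1024K)$.

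**Remark 6.3.** The example is a sparse two-layer DAG in which pairs of variables are replaced by their sum and their difference. This change at most doubles the factor width, yet it destroys approximate Cholesky sparsity in every ordering.

## 7. Discussion

*Unknown ordering.* For bounded in-degree, the ordering affects neither the sample size needed for consistency nor the possibility of computing in polynomial time. We do not know whether a polynomial-time procedure can attain the rate $kp\log(ep/k)/n$ without the ordering. By (5), its guarantee could not extend to the convex hull. In particular, our bound does not improve on the order $p^2$ observations with which the sample covariance matrix makes the *total* Kullback risk small.

*Choice of the model class.* For bounded degrees, sparse precision matrices approximate strictly more than sparse Cholesky factors. Bounded factor width covers all bounded in-degree Cholesky models and the example of Section 6, while keeping the risk bounds free of eigenvalues.

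*Computation.* As with ChoSelect, the cost is exponential in $d$. We have not optimized the numerical constants.

## 8. Proofs

### 8.1. Some probabilistic and combinatorial tools

We use four known results.

**(T1)** If $G$ is an $n\times k$ standard Gaussian matrix with $k\le n$, its smallest singular value is below $\sqrt n-\sqrt k-u$ with probability at most $e^{-u^2/2}$, for every $u\ge0$ [6].

**(T2)** For the same matrix and $n>k+3$ [25],
$$\mathbb E\operatorname{tr}\big[(G^\top G)^{-2}\big]=\frac{k(n-1)}{(n-k)(n-k-1)(n-k-3)}.$$

**(T3)** Under the moment condition of Proposition 4.2, for $|I|=k$ and $0<\varepsilon<1$,
$$\widehat\Sigma_I\succeq\Big(1-7h\sqrt{[k+2\log(2/\varepsilon)]/n}\Big)\Sigma_I$$
with probability at least $1-\varepsilon$ [17, Theorem 3.1].

**(T4)** The edges of any $k$-regular bipartite graph can be signed so that the signed biadjacency matrix has operator norm at most $2\sqrt k$ [15].

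### 8.2. Proof of Proposition 3.2

Write $\Gamma_I^{-1}$ as a sum of $|I|$ terms $aa^\top$ with $a^\top\Gamma_Ia=1$. Each of these vectors has cost at most one, so the starting matrix $M_0$ belongs to $\mathcal C$. It is positive definite. The updates preserve both properties.

If $a$ has support $I$, the Cauchy–Schwarz inequality gives
$$aa^\top\preceq c(a)[\Gamma_I^{-1}]\preceq c(a)\frac{dN}{p}M_0 .$$
Hence $M\preceq dN\,M_0$ for all $M\in\mathcal C$. The total increase of $\log\det M$ is therefore at most $p\log(dN)$.

An update multiplies the determinant by
$$(1-\tau)^{p-1}(1-\tau+\tau pg)=g\Big(1+\frac{g-1}{g(p-1)}\Big)^{-(p-1)}.$$
It thus increases $\log\det M$ by at least $\phi(g)=\log g-1+1/g$. The function $\phi$ is increasing on $[1,\infty)$, vanishes at $1$, and satisfies $\phi'(g)\ge(g-1)/4$ on $[1,2]$. So $\phi(g)\ge1/(8n)$ when $g>1+n^{-1/2}$. ∎

### 8.3. Proof of the risk upper bounds

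Define
$$\rho=\max_{1\le|a|_0\le d}\frac{a^\top\Sigma a}{c(a)} .$$
The first lemma is deterministic and holds for any non-negative, non-decreasing penalty.

**Lemma 8.1.** *For every positive definite $\Omega'=\sum_ja_ja_j^\top$ with $|a_j|_0\le d$,*
$$2\mathcal K(\Omega;\widetilde\Omega)\le\sum_jc(a_j)-\log\det(\Sigma\Omega')-p+p(\rho-1)+\frac p{\sqrt n}.$$

*Proof.* Since $\widetilde\Omega\in\mathcal C$, we have $\operatorname{tr}(\Sigma\widetilde\Omega)\le\rho p$.

Put $g_0=1+n^{-1/2}$. The stopping rule gives $\operatorname{tr}(\widetilde\Omega^{-1}\Omega')\le g_0\sum_jc(a_j)$. Applying $\log u\le u-1$ to the eigenvalues of $\widetilde\Omega^{-1}\Omega'/g_0$, we obtain
$$-\log\det\widetilde\Omega\le\sum_jc(a_j)-p-\log\det\Omega'+p\log g_0 .$$
Insert these two bounds in the definition of $\mathcal K$. ∎

**Lemma 8.2.** *For Gaussian observations, under $(\mathbb H_d)$, we have $\mathbb E(\rho-1)_+\le26/\sqrt n$.*

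*Proof.* Let $\mu_I^2$ be the smallest eigenvalue of $\Sigma_I^{-1/2}\widehat\Sigma_I\Sigma_I^{-1/2}$. Then $\sqrt n\,\mu_I$ is the smallest singular value of an $n\times|I|$ standard Gaussian matrix, and
$$\rho=\max_I\,(1-\delta_{|I|})^2/\mu_I^2 .$$
Put $\zeta=\max_I(1-\delta_{|I|}-\mu_I)_+$. By (T1) and $\binom pk\le(ep/k)^k$, for $u>0$,
$$\mathbb P(\zeta>u)\le\sum_{k=1}^d\binom pk\Big(\frac{e^2p}{k}\Big)^{-k}e^{-nu^2/2}\le e^{-nu^2/2}.$$
In particular, $\mathbb E\zeta\le\sqrt{\pi/(2n)}$. On the event $\{\zeta\le1/2\}$, the bound $\delta_k\le1/4$ and convexity give
$$\rho\le(1-4\zeta/3)^{-2}\le1+16\zeta .$$

For the complementary event, note that $d+3\le n/2$, so (T2) yields $\mathbb E\mu_I^{-4}\le8|I|$. Since $\delta_d\le1/4$,
$$\mathbb E\rho^2\le8dN\le8(e^2p/d)^d\le8e^{n/32}.$$
The Cauchy–Schwarz inequality then gives $\mathbb E[\rho\mathbf 1_{\zeta>1/2}]\le\sqrt8\,e^{-3n/64}$. Altogether,
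$$\mathbb E(\rho-1)_+\le16\sqrt{\pi/(2n)}+\sqrt8\,e^{-3n/64}\le26/\sqrt n .\qquad∎$$

*Proof of Theorem 4.1.* For a fixed family $(a_j)$,
$$\mathbb E\sum_jc(a_j)=\operatorname{tr}(\Sigma\Omega')+\sum_j\operatorname{pen}(|a_j|_0)\,a_j^\top\Sigma a_j .$$
Taking expectations in Lemma 8.1 and using Lemma 8.2 proves (2).

Given $\Omega'\in\mathcal F_k$, rescale it so that $\operatorname{tr}(\Sigma\Omega')=p$. This minimizes the Kullback loss among the positive multiples of $\Omega'$. The penalty term in (2) is then at most $5p\psi(k)$. Since $n^{-1/2}\le\psi(k)$, (3) follows. ∎

*Proof of Proposition 4.2.* Apply (T3) to each set of size $k\le d$, with $\varepsilon=e^{-x}(e^2p/k)^{-k}$. On an event $\mathcal E$ of probability at least $1-e^{-x}$, all these sets satisfy $\widehat\Sigma_I\succeq(1-\eta_{|I|})\Sigma_I$. Since $(1+2\eta)(1-\eta)\ge1$ for $0\le\eta\le1/2$, we have $\rho\le1$ on $\mathcal E$.

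Take $\Omega'=\sum_ja_ja_j^\top\in\mathcal F_k$ with $\operatorname{tr}(\Sigma\Omega')=p$. The variable $Z=\sum_jc(a_j)$ is an average of $n$ independent variables. By Minkowski's inequality, each has $L^2$ norm at most $2hp$. Hence $\mathbb E|Z-\mathbb EZ|\le2hp/\sqrt n$. Lemma 8.1 now gives
$$\mathbb E\big[\mathcal K(\Omega;\widetilde\Omega)\mathbf 1_{\mathcal E}\big]\le\mathcal K(\Omega;\Omega')+p\eta_k+(h+\tfrac12)p/\sqrt n ,$$
and the last term is at most $p\eta_k$. ∎

### 8.4. Proof of the minimax bounds

**Lemma 8.3.** *Let $\Omega_1,\dots,\Omega_R$, with $R\ge16$, have eigenvalues in $[1/3,3]$ and satisfy $\|\Omega_i-\Omega_j\|_F^2\ge\Delta$ for $i\ne j$. Assume that, for some $\Omega_0$, we have $n\mathcal K(\Omega_j;\Omega_0)\le\frac14\log R$ for all $j$. Then every estimator has risk at least $L\Delta$ at some $\Omega_j$.*

*Proof.* Put $\Sigma_j=\Omega_j^{-1}$. Minimizing over $\widehat\Omega$ shows that
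$$\mathcal K(\Omega_i;\widehat\Omega)+\mathcal K(\Omega_j;\widehat\Omega)\ge\log\det\frac{\Sigma_i+\Sigma_j}2-\frac{\log\det\Sigma_i+\log\det\Sigma_j}2 .$$
The function $\log\det$ is $1/9$-strongly concave on the positive definite matrices of norm at most $3$. The right-hand side is therefore at least $\|\Sigma_i-\Sigma_j\|_F^2/72$. This is at least $L\Delta$, because $\Omega_i-\Omega_j=\Omega_i(\Sigma_j-\Sigma_i)\Omega_j$.

Estimate the index by a minimizer of $j\mapsto\mathcal K(\Omega_j;\widehat\Omega)$. When this guess is wrong, the loss is at least $L\Delta/2$. Under the uniform prior, the mutual information is at most $\frac14\log R$. By Fano's inequality, the guess is wrong with probability at least $1/2$. ∎

**Lemma 8.4.** *Let $h\ge32$ and $D\ge1$ be integers, and put $q=hD$. There are $R$ simple $D$-regular bipartite graphs on $q+q$ vertices, with $\log R\ge\frac14qD\log h$, whose edge sets have pairwise symmetric differences of size at least $qD$.*

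*Proof.* Split each side into $D$ groups of size $h$. Join each of the $D^2$ pairs of groups by an independent uniform perfect matching.

The number $F$ of fixed points of a uniform permutation satisfies $\mathbb Ez^F\le e^{z-1}$ for $z\ge1$. Take $z=h/2$ and apply Markov's inequality. The random graph shares at least $qD/2$ edges with a given graph of this form with probability at most
$$(2e/h)^{qD/2}\le h^{-qD/4}.$$
A maximal family of such graphs with pairwise intersections smaller than $qD/2$ therefore has the required size. ∎

By (T4), any $k$-regular bipartite graph on $q+q$ vertices supports a matrix $V$ with entries $\pm k^{-1/2}$ on its edges and $\|V\|\le2$. The columns of $V$ have unit norm.

*Proof of (4).* Use Lemma 8.4 with $D=k$ and $h=\lfloor p/(2k)\rfloor$. Then $p/4\le q\le p/2$ and $\log h\ge\frac12\log(p/k)$. For each graph, put
$$T=\begin{pmatrix}I_q&0\\ \theta V&I_q\end{pmatrix},\qquad \Omega=T^\top T,\qquad\theta^2=\frac1{16}\wedge\frac{k\log h}{8n},$$
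and complete $\Omega$ with an identity block of size $p-2q$.

Then $\Omega\in\mathcal U_k$. Its eigenvalues lie in $[4/9,9/4]$, since $\|T\|$ and $\|T^{-1}\|$ are at most $3/2$. Moreover,
$$n\mathcal K(\Omega;I_p)=n\theta^2q/2\le\tfrac14\log R .$$
The lower left block of $\Omega$ is $\theta V$, so Lemma 8.3 applies with $\Delta=\theta^2q$. ∎

*Proof of (5).* If $x\ge1$, use (4) and the inclusion $\mathcal U_k\subset\mathcal F_{k+1}$. Otherwise, put
$$r=\lfloor x^{-1/2}\rfloor,\qquad D=rk,\qquad h=\lfloor p/(2D)\rfloor,\qquad\theta=\sqrt x/8 .$$
Since $n\le p$, we have $r\le\sqrt{p/k}$. As $p/k\ge4096$, this gives $h\ge32$, $h\ge(p/k)^{1/3}$ and $p/4\le q\le p/2$.

By König's theorem, each graph of Lemma 8.4 splits into $r$ edge-disjoint $k$-regular graphs. Let $V_1,\dots,V_r$ be the associated matrices. Each $V_l^\top V_l-I_q$ has zero diagonal, and its squared Frobenius norm is $\operatorname{tr}[(V_l^\top V_l)^2]-q\le3q$.

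Multiply the columns of the $V_l$ by independent random signs. The matrices $V_l^\top V_l-I_q$ become independent and centered. Some choice of signs therefore gives
$$\Big\|\sum_l(V_l^\top V_l-I_q)\Big\|_F^2\le3rq .$$
With this choice, define
$$\Omega=I_{2q}+\theta\sum_{l=1}^r\begin{pmatrix}V_l&I_q\end{pmatrix}^\top\begin{pmatrix}V_l&I_q\end{pmatrix},\qquad\Omega_0=(1+r\theta)I_{2q},$$
both completed with an identity block. Then $\Omega\in\mathcal F_{k+1}$, and its eigenvalues lie in $[1,1+5r\theta]\subset[1,2]$.

The $V_l$ have disjoint supports, so $\|\Omega-\Omega_0\|_F^2\le(3+2)rq\theta^2$. Both matrices dominate the identity, so Taylor's formula for $\log\det$ gives $\mathcal K(\Omega;\Omega_0)\le\frac14\|\Omega-\Omega_0\|_F^2$. Thus
$$n\mathcal K(\Omega;\Omega_0)\le\frac5{256}\,qD\log(p/k)\le\frac1{16}\,qD\log h\le\frac14\log R .$$
The lower left block of $\Omega$ has entries $\pm\theta/\sqrt k$ on the edges of the graph and vanishes elsewhere. Lemma 8.3 applies with $\Delta=qr\theta^2\ge Lp\sqrt x$. ∎

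### 8.5. Proof of Theorem 6.1

The obstruction resembles the one met when triangularizing the parity checks of a low-density code [18]. The $\ell_1$ estimate in Step 3 adapts an argument of Berinde et al. [1].

Put $q=p/2$, $D=1024$, $\alpha=(4e^3D^4)^{-1}$ and $\beta=\alpha/32$. We view a sum $A$ of $D$ permutation matrices of size $q$ as a bipartite multigraph, with $A[i,j]$ edges between row $i$ and column $j$. For a set $H$ of columns, $\mathsf N(H)$ is the set of adjacent rows.

**Lemma 8.5.** *There is such a matrix $A$ for which:*

1. *$|\mathsf N(H)|\ge(D-2)|H|$ whenever $|H|\le\alpha q$;*
2. *$|\mathsf N(H)|>7q/8$ whenever $|H|=q/64$.*

*Proof.* Draw the permutations independently and uniformly. Fix $H$ of size $s\le\alpha q$ and reveal its $Ds$ edges one by one. Each edge reaches a previously visited row with conditional probability at most $2Ds/q$. Property 1 thus fails for some set of size $s$ with probability at most
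$$\binom qs\binom{Ds}{2s}\Big(\frac{2Ds}q\Big)^{2s}\le\Big(\frac{e^3D^4s}q\Big)^s\le4^{-s}.$$
These bounds sum to at most $1/3$.

If Property 2 fails, the $16q$ edges of some $H$ all end in some set of $7q/8$ rows. This has probability at most $4^q(7/8)^{16q}\le2^{-q}$. ∎

*Step 1: the model.* Let $U$ and $\xi$ be independent standard Gaussian vectors in $\mathbb R^q$. Set
$$W=A^\top U+\sigma\xi,\qquad X=(U+W,\;U-W).$$
For $y=(y',y'')\in\mathbb R^p$, put $u=(y'+y'')/2$ and $w=(y'-y'')/2$. The precision matrix of $X$ satisfies
$$y^\top\Omega y=\|u\|^2+\sigma^{-2}\|w-A^\top u\|^2 .$$
This is a sum of squares of linear forms. Each form involves at most $2D+2=2050$ variables, and each variable occurs in at most $D+2$ forms. Since $\|A\|\le D$, the condition number of $\Omega$ is at most $(1+D)^4\sigma^{-2}$. Hence $\Omega$ has the announced structure.

For $t\in\mathbb R^p$, define $a,b\in\mathbb R^q$ by $a[j]=t[j]+t[q+j]$ and $b[j]=t[j]-t[q+j]$. Then
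$$t^\top\Sigma t=\|a+Ab\|^2+\sigma^2\|b\|^2. \tag{7}$$

*Step 2: a small exceptional set of columns.* Fix $T$ and an ordering in which it is unit lower triangular. Let $\Lambda$ be the set of the last $q/2$ variables, and put
$$J_0=\{j\le q:\ j\in\Lambda\text{ or }q+j\in\Lambda\}.$$
Then $|J_0|\ge q/4$. If $t$ vanishes on $\Lambda$, we have $|a[j]|=|b[j]|$ for all $j\in J_0$.

Start from $B=\emptyset$ and $J=J_0$. As long as some column $j\notin B$ has at most six edges into $J$, add $j$ to $B$ and remove $\{j\}\cup\mathsf N(\{j\})$ from $J$. At every stage, $J$ is disjoint from $B\cup\mathsf N(B)$, and $|J|\ge q/4-7|B|$.

If $|B|$ reached $q/64$, we would have $|J|>q/8$, contradicting Property 2. The process therefore stops with $|B|<q/64$. At that point, every column outside $B$ has at least seven edges into $J$.

*Step 3: sparse vectors that vanish on $\Lambda$.* Suppose that $t$ vanishes on $\Lambda$ and that $|t|_0\le\alpha q$. Let $z$ be the vector $b$ with its coordinates in $B$ set to zero. We claim that
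$$\|z\|^2\le\tfrac14D\,|t|_0\,\|a+Ab\|^2. \tag{8}$$

Note that $|z|_0\le|t|_0$. List the columns in the support of $z$ by decreasing $|z[j]|$, and list their edges in the same order. Give an edge of column $j$ the weight $|z[j]|$. Call an edge *repeated* if an earlier edge has the same row.

By Property 1, the first $l$ columns carry at most $2l$ repeated edges, for every $l$. Summation by parts shows that the repeated edges have total weight at most $2\|z\|_1$.

For each row $i$, $|(Az)[i]|$ is at least the total weight of its edges minus twice the weight of its repeated edges. Let $J'$ be the set of rows of $J$ adjacent to the support of $z$. Summing over $J'$ gives
$$\sum_{i\in J'}|(Az)[i]|\ge7\|z\|_1-4\|z\|_1=3\|z\|_1 .$$
For $i\in J$, Step 2 ensures that $(Ab)[i]=(Az)[i]$ and $|a[i]|=|z[i]|$. Therefore
$$\sum_{i\in J'}|(a+Ab)[i]|\ge2\|z\|_1\ge2\|z\| .$$
Since $|J'|\le D|t|_0$, the Cauchy–Schwarz inequality proves (8).

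*Step 4: comparison of determinants.* Let $\Sigma'$ be the covariance matrix of $X$ when $\sigma\xi[j]$ is replaced by $\xi[j]$ for every $j\notin B$. Then
$$\det\Sigma'=\sigma^{-2(q-|B|)}\det\Sigma,\qquad \Sigma'\preceq\sigma^{-2}\Sigma .$$
For a non-zero vector $t$ as in Step 3, (7) and (8) give the better bound
$$t^\top\Sigma't\le t^\top\Sigma t+\|z\|^2\le D\,|t|_0\;t^\top\Sigma t .$$

Every row $t_i$ of $T$ with $i\notin\Lambda$ vanishes on $\Lambda$. Moreover, at most $Kp/(\alpha q)\le q/8$ rows have more than $\alpha q$ non-zero entries. The better bound thus applies to all but at most $5q/8$ rows. By Hadamard's inequality and the arithmetic–geometric mean inequality,
$$\det\Sigma'=\det(T\Sigma'T^\top)\le\prod_it_i^\top\Sigma't_i\le(\sigma^{-2})^{5q/8}(DK)^p\prod_it_i^\top\Sigma t_i .$$
Combining this with (1), we conclude that
$$2\mathcal K(\Omega;T^\top S^{-1}T)\ge\Big(1-\frac1{64}-\frac58\Big)q\log\sigma^{-2}-p\log(DK)\ge\frac p3\log\frac1\sigma-p\log(DK).$$
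This is (6). ∎
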